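\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{An Optimal Algorithm for Selecting Distances in a Convex Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{distance selection} problem, one seeks the $k$-th largest of the pairwise distances among $n$ points. We solve it for the vertices of a convex polygon in deterministic $O(n\log n)$ time, and more precisely in $O(n\log(2+k/n))$ time. The best previous bound was $O(n^{4/3})$, the same as for arbitrary planar point sets. We prove a matching lower bound for every $k\le n^2/10$, valid even though the vertices are given in order. The algorithm extends to the distances between two arbitrary convex polygons, and it runs in $O(hn\log n)$ time on any planar set with $h$ convex layers.
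\end{abstract}

\section{Introduction}

Proximity problems tend to become easier when the input points are in convex position. The diameter, all farthest neighbors~\cite{SMAWK}, and the Voronoi diagram~\cite{AGSS} of a convex polygon all take linear time. These results find the extreme distances. This paper is about the distances in between.

\begin{problem}\label{prob}
Given the $n$ vertices of a convex polygon in counterclockwise order and an integer $1\le k\le\binom n2$, find the $k$-th largest of the $\binom n2$ distances between vertices, counted with multiplicity.
\end{problem}

Kravets and Park~\cite{KP} approached selection in convex polygons through totally monotone matrices in 1991, with running times that grow at least linearly in $k$. Agarwal and Sen~\cite{AS} showed how to select an entry of any rank from an $n\times n$ totally monotone matrix in $O(n^{3/2}\log n)$ time. For a rank such as the median, both are slower than ignoring convexity and running a general-purpose algorithm in $O(n^{4/3})$ time. To our knowledge, no better bound has been published for Problem~\ref{prob}.

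\paragraph{Background.}
Distance selection for arbitrary planar sets has a forty-year history. Chazelle~\cite{Ch} broke the quadratic bound, and Agarwal, Aronov, Sharir, and Suri~\cite{AASS} reached $O(n^{4/3}\log^{8/3}n)$ expected time. After further improvements~\cite{KS,WZ}, Chan and Zheng~\cite{CZ} obtained $O(n^{4/3})$ with randomization, and Wang~\cite{W} recently did so deterministically.

Part of the interest is that many optimization problems have an interpoint distance as their optimal value. The exponent $4/3$ then carries over to those problems, even in convex position. For example, it appears in the algorithm of Tkachenko and Wang~\cite{TW} for choosing centers among the vertices of a convex polygon.

\paragraph{Does Convexity Help?}
On a chain that is monotone in both coordinates, the distances form a matrix with sorted rows and columns (see, e.g., \cite{Ca}), and the matrix selection algorithm of Frederickson and Johnson~\cite{FJ} applies. A convex polygon is much less orderly. The distance from a single vertex can have linearly many local maxima~\cite{ATB}. In fact, the $n$ unit circles around the vertices can cross the boundary $\Theta(n^2)$ times in total, so even the set of pairs within a given distance cannot be listed as a few intervals per vertex.

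\paragraph{Results.}
We solve Problem~\ref{prob} deterministically in $O(n\log(2+k/n))$ time, for any norm (Theorem~\ref{thm:main}). This is linear for $k=O(n)$ and is $O(n\log n)$ for every $k$. For the Euclidean norm, we prove that the bound is optimal among algebraic computation trees for each $k\le n^2/10$ (Theorem~\ref{thm:lower}). In particular, the worst-case complexity of the problem is $\Theta(n\log n)$.

We also select among the Euclidean distances between two convex polygons, which may cross each other arbitrarily, in $O(n\log n)$ time. This gives $O(hn\log n)$ time for any $n$ points with $h$ convex layers (Theorem~\ref{thm:layers}), which improves on~\cite{CZ,W} whenever $h=o(n^{1/3}/\log n)$.

\paragraph{Can the Distances Be Sorted in Pieces?}
Our main structural result is that, in linear time, the distance matrix of a convex polygon can be cut into $O(n)$ rectangles, each with sorted rows and columns.

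We first use the directions of the edges to divide the matrix into four staircase-shaped regions. Inside a region, the places where two adjacent rows are out of order form a segment that ends on the staircase, and the same holds for columns. Convexity prevents a row segment from crossing a column segment. Consequently, there is always a place on the staircase where the region can be split without interference from any segment.

These splits are dictated by the input and may be very unbalanced, but this does no harm. An $a\times b$ sorted matrix contributes $O(\log\binom{a+b}{a})$ to the selection time. Over any binary tree of splits with $N$ leaves, these logarithms telescope to $\log N!$.

\paragraph{Remarks.}
The closest earlier ideas come from combinatorial geometry. F\"uredi~\cite{Fu} proved that a convex $n$-gon has $O(n\log n)$ unit distances, and Brass and Pach~\cite{BP} gave a short proof. Cutting the polygon at antipodal points and excluding a configuration of distances by convexity are ideas from that line of work. Those arguments concern one distance value, whereas our partition serves all values at once. Our linear-time construction is a stack procedure of the kind used for Cartesian trees and in~\cite{SMAWK}. Our lower bound embeds a version of selection in $X+Y$ with one unsorted set (cf.~\cite{JM}).

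We do not improve the $O(n^{4/3}\operatorname{polylog}n)$ bound of Agarwal and Sen~\cite{AS} for the different problem of finding a neighbor of prescribed rank for every vertex. We also do not claim optimality for each individual rank near $\binom n2$.

\section{Preliminaries}

We work on a real RAM. Polygons have at least three vertices, no three of them collinear, and their vertices are indexed cyclically in counterclockwise order. The norm $\|\cdot\|$ is arbitrary unless stated otherwise, and two distances can be compared in constant time. Logarithms are in base $2$, and $[s]=\{1,\dots,s\}$.

\paragraph{Sorted Matrices.}
A matrix is \emph{sorted} if its entries are nondecreasing in both indices. Entries may be $\pm\infty$. Matrices are never written down; we only need constant-time access to each entry. The \emph{cost} of an $a\times b$ matrix is
\[
\cost(a,b):=\log\binom{a+b}{a}.
\]
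This function is symmetric and is nondecreasing in each argument. For $a,b\ge1$, the usual estimates for binomial coefficients give
\begin{equation}\label{eq:cost}
a\log(1+b/a)\ \le\ \cost(a,b)\ \le\ \min\{a+b,\ a\log(a+b)\}.
\end{equation}
To \emph{reverse} a matrix is to reverse the order of both its rows and its columns. Negating and reversing a sorted matrix gives a sorted matrix, so selecting the $k$-th smallest entry and selecting the $k$-th largest are equivalent tasks.

\paragraph{Selection in Heaps.}
Besides ordinary linear-time selection~\cite{BFPRT}, we use the following.

\begin{lemma}[Frederickson~\cite{Fr}]\label{lem:heap}
In a binary tree whose keys are in min-heap order, with constant-time access to the key and children of a node, the $\mu$ smallest keys can be found deterministically in $O(\mu)$ time.
\end{lemma}

\paragraph{Algebraic Computation Trees.}
The lower bound rests on the following theorem.

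\begin{lemma}[Ben-Or~\cite{BO}]\label{lem:benor}
If an algebraic computation tree of depth $T$ decides membership in $W\subseteq\R^\ell$, then $W$ has at most $2^{O(T+\ell)}$ connected components.
\end{lemma}

\section{Staircase Scheme}\label{sec:scheme}

A \emph{staircase} is a set $Y\subseteq[s]\times[t]$ that is closed under decreasing either index. Its \emph{size} is $s+t$, and it is represented by the lengths of its rows. Given a constant-time membership test, these lengths can be found in $O(s+t)$ time by walking along the boundary.

Let $M$ be a matrix defined on $Y$. Whenever $(i,j)$ and $(i+1,j+1)$ lie in $Y$, the \emph{square at} $(i,j)$ consists of the entries
\[
A=M(i,j),\qquad B=M(i+1,j),\qquad C=M(i,j+1),\qquad D=M(i+1,j+1).
\]

\begin{definition}[Peakless Staircase]
The pair $(Y,M)$ is a \emph{peakless staircase} if every square satisfies:
\begin{enumerate}
\item[\textup{(S1)}] $B<A$ implies $D<C$, and $C<A$ implies $D<B$.
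\item[\textup{(S2)}] $B\ge A$ or $C\ge A$.
\end{enumerate}
\end{definition}

For finite entries, (S1) follows from the Monge inequality $A+D\le B+C$. Both conditions hold trivially when $A=-\infty$. So if $M$ is defined only on a difference $Y\setminus Y'$ of staircases $Y'\subseteq Y$, and every square inside $Y\setminus Y'$ satisfies (S1) and (S2), then filling $Y'$ with \emph{dummy} entries $-\infty$ gives a peakless staircase.

\begin{lemma}[Four Staircases]\label{lem:four}
For a convex polygon $p_1,\dots,p_n$, we can construct in $O(n)$ time at most four peakless staircases, of total size at most $4n$, whose non-dummy entries are the $\binom n2$ distances, with each pair of vertices occurring exactly once.
\end{lemma}

Write $d(a,b)=\|p_b-p_a\|$. For distinct vertices $p_a,p_b$, let $\tau(a,b)$ be the sum of the exterior angles at the vertices strictly between them on the counterclockwise walk from $p_a$ to $p_b$. Then $\tau(a,b)+\tau(b,a)<2\pi$. The condition $\tau(a,b)<\pi$ can be tested in constant time: it holds exactly when the walk has one edge, or its first and last edge vectors have positive determinant.

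\begin{claim}\label{claim:quad}
Let $p_{a-1},p_a,p_b,p_{b+1}$ be distinct vertices in counterclockwise order with $\tau(a-1,b+1)<\pi$. Then \textup{(S1)} and \textup{(S2)} hold for
\[
A=d(a,b),\qquad B=d(a-1,b),\qquad C=d(a,b+1),\qquad D=d(a-1,b+1).
\]
\end{claim}

\begin{proof}
The four points span a convex quadrilateral whose diagonals have lengths $B$ and $C$. Two applications of the triangle inequality through the crossing point of the diagonals give $A+D\le B+C$. This proves (S1).

For (S2), put $u=p_a-p_{a-1}$, $v=p_b-p_a$, and $w=p_{b+1}-p_b$. The boundary turns by less than $\pi$ from $u$ to $w$, so every edge vector in between is a nonnegative combination of $u$ and $w$. Hence so is their sum $v$. Choose a linear functional $\varphi$ with $\varphi(v)=\|v\|>0$ and $\varphi(x)\le\|x\|$ for all $x$. Then $\varphi(u)>0$ or $\varphi(w)>0$. In the first case, $B=\|u+v\|\ge\varphi(u+v)>A$. In the second case, $C>A$ for the same reason.
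\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Let $m\in\{2,\dots,n\}$ be the largest index with $\tau(1,m)<\pi$, and set $L=\{1,\dots,m\}$ and $U=\{m+1,\dots,n\}$. If $|U|\ge2$, then $\tau(1,m+1)\ge\pi$ forces $\tau(m+1,n)<\pi$.

For nonempty $I,J\in\{L,U\}$, form the matrix of distances whose rows are the indices of $I$ in \emph{decreasing} order and whose columns are the indices of $J$ in \emph{increasing} order. In it, we keep the following entries $(a,b)\in I\times J$.
\begin{enumerate}
\item If $I=J$, keep those with $a<b$. The remaining positions form a staircase, which we fill with dummies.
\item If $(I,J)=(L,U)$, keep those with $\tau(a,b)<\pi$. They form a staircase, because moving to an earlier row or column shortens the walk from $p_a$ to $p_b$.
\item If $(I,J)=(U,L)$, keep those with $\tau(b,a)\ge\pi$. They form a staircase, because moving to an earlier row or column lengthens the walk from $p_b$ to $p_a$.
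\end{enumerate}
Every unordered pair is kept exactly once. Every kept entry has $\tau(a,b)<\pi$, so Claim~\ref{claim:quad} applies to every square of kept entries. The sizes add up to at most $2|L|+2|U|+2n=4n$.
\end{proof}

\paragraph{Outline of the Algorithm.}
Section~\ref{sec:cut} cuts each peakless staircase into sorted matrices of small total cost. Section~\ref{sec:select} selects from sorted matrices in time proportional to their cost. These two steps already give $O(n\log n)$ time. For the dependence on $k$, we show that only a corner of side $O((2+k/n)^2)$ in each matrix has to be paid for in full. Section~\ref{sec:two} constructs staircases for two polygons, and Section~\ref{sec:main} proves the theorems.

\section{Cutting a Staircase into Sorted Matrices}\label{sec:cut}

\begin{lemma}[Partition]\label{lem:partition}
A peakless staircase of size $N$ can be partitioned in $O(N)$ time into fewer than $N$ nonempty sorted matrices, whose dimensions $a_r\times b_r$ satisfy, for every integer $\mu\ge1$,
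\begin{equation}\label{eq:capped}
\sum_r\cost\bigl(\min\{a_r,\mu\},\min\{b_r,\mu\}\bigr)\ \le\ N(2\log\mu+3).
\end{equation}
In particular, taking $\mu=N$, their total cost is $O(N\log N)$.
\end{lemma}

The proof occupies the rest of this section.

\paragraph{The Boundary Path.}
Describe $Y\subseteq[s]\times[t]$ by a lattice path from $(s,0)$ to $(0,t)$ with $N=s+t$ steps. The \emph{step of column $j$} raises the second coordinate from $j-1$ to $j$. The \emph{step of row $i$} lowers the first coordinate from $i$ to $i-1$, and it is taken when the second coordinate equals the length of row $i$. Thus
\begin{equation}\label{eq:path}
(i,j)\in Y\quad\Longleftrightarrow\quad\text{the step of column $j$ precedes the step of row $i$.}
\end{equation}
For a \emph{position} $x\in\{0,\dots,N\}$, let $(i_x,j_x)$ be the point of the path after $x$ steps.

Let $x<y$ be positions with $j_x\ge1$ and $i_y\ge1$. We say that
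\begin{itemize}
\item $x$ \emph{reaches} $y$ if the step leaving $x$ is a column step and $M(i_y,j_x+1)<M(i_y,j_x)$;
\item $y$ \emph{reaches} $x$ if the step entering $y$ is a row step and $M(i_y+1,j_x)<M(i_y,j_x)$.
\end{itemize}
The entries being compared exist by~\eqref{eq:path}. If $j_x=0$ or $i_y=0$, neither position reaches the other. In particular, no position reaches $0$ or $N$.

\begin{claim}\label{claim:reach}
\textup{(a)} No two positions reach each other. \textup{(b)} If one position reaches another, it also reaches every position strictly between the two.
\end{claim}

\begin{proof}
(a) Suppose $x<y$ reach each other. The step leaving $x$ belongs to column $j_x+1$, and the step entering $y$ belongs to row $i_y+1$. These are different steps, so the first precedes the second, and $(i_y+1,j_x+1)\in Y$. The square at $(i_y,j_x)$ then violates (S2).

(b) Let $x<z<y$. If $y$ reaches $x$, then $(i_y+1,j_z)\in Y$ by~\eqref{eq:path}. Repeated use of (S1) carries the inequality $M(i_y+1,j)<M(i_y,j)$ from $j=j_x$ up to $j=j_z$, so $y$ reaches $z$. If $x$ reaches $y$, then $(i_z,j_x+1)\in Y$. Now (S1) carries $M(i,j_x+1)<M(i,j_x)$ from $i=i_y$ up to $i=i_z$, so $x$ reaches $z$.
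\end{proof}

\paragraph{The Construction.}
Start with the list of positions $0,1,\dots,N$. Repeatedly delete a position $z\notin\{0,N\}$ that reaches neither of its current neighbors $x<z<y$, and output the rectangle
\[
R_z:=\{(i,j):\ i_y<i\le i_z,\ \ j_x<j\le j_z\}
\]
if it is nonempty. The columns of $R_z$ are those whose steps lie between $x$ and $z$. Its rows are those whose steps lie between $z$ and $y$.

A stack finds a complete sequence of deletions in $O(N)$ time. Push $0$. Then, for $y=1,\dots,N$, pop and delete the top position as long as it is not $0$ and does not reach $y$, and afterwards push $y$. When $y$ is pushed, the position under it either is $0$ or reaches $y$. By Claim~\ref{claim:reach}(a), no position on the stack therefore reaches the one under it. So every deletion is legal. Since nothing reaches $N$, only $0$ and $N$ remain at the end.

Each deletion merges two adjacent sections of the path. The merges form a binary tree whose leaves are the $N$ steps. By~\eqref{eq:path}, a cell of $Y$ is a column step paired with a later row step. It lies in the rectangle output at the lowest common ancestor of those two steps, and in no other. Hence the rectangles partition $Y$.

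\begin{claim}
The restriction of $M$ to each $R_z$ is sorted.
\end{claim}

\begin{proof}
Let $x<z<y$ be the neighbors of $z$ when it is deleted. Suppose that $M(i+1,j)<M(i,j)$ for two cells of $R_z$. Let $w$ be the position at the end of the step of row $i+1$, so that $i_w=i$ and $z<w<y$. By (S1) we have $M(i+1,j_z)<M(i,j_z)$, so $w$ reaches $z$. Now $w$ was deleted before $z$, at a time when its left neighbor $x'$ satisfied $z\le x'<w$. By Claim~\ref{claim:reach}(b), $w$ reached $x'$, contradicting the legality of that deletion.

Suppose instead that $M(i,j+1)<M(i,j)$ for two cells of $R_z$. Let $w$ be the position at the start of the step of column $j+1$, so that $j_w=j$ and $x<w<z$. By (S1) we have $M(i_z,j+1)<M(i_z,j)$, so again $w$ reaches $z$. Then $w$ reached its right neighbor when it was deleted, which is also a contradiction.
\end{proof}

\paragraph{Bounding the Cost.}
It remains to prove~\eqref{eq:capped}. The \emph{weight} of a tree node is its number of leaves. If the children of a node have weights $\alpha$ and $\beta$, then its rectangle has at most $\alpha$ columns and $\beta$ rows. Call a node \emph{light} if its weight is at most $\mu$, and \emph{heavy} otherwise. The maximal light subtrees have total weight $N$. There are three kinds of internal nodes.
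\begin{enumerate}
\item \emph{Light nodes.} Each contributes at most $\log\frac{(\alpha+\beta)!}{\alpha!\,\beta!}$. In a maximal light subtree of weight $\sigma$, these terms telescope to $\log\sigma!\le\sigma\log\mu$. The total is at most $N\log\mu$.
\item \emph{Heavy nodes with a light child.} If that child has weight $\sigma$, the node contributes at most $\cost(\sigma,\mu)\le\sigma\log(2\mu)$. The child is the root of a maximal light subtree, so the total is at most $N(\log\mu+1)$.
\item \emph{Heavy nodes with two heavy children.} The heavy nodes form a tree with at most $N/\mu$ leaves, so there are at most $N/\mu$ nodes of this kind. Each contributes at most $\cost(\mu,\mu)\le2\mu$, for a total of at most $2N$.
\end{enumerate}
Adding the three totals proves Lemma~\ref{lem:partition}.\qed

\section{Selecting from Sorted Matrices}\label{sec:select}

The next lemma is a form of the matrix selection theorem of Frederickson and Johnson~\cite{FJ}. We include a proof, by their method, of the exact statement we need.

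\begin{lemma}[Selection]\label{lem:select}
Given nonempty sorted matrices of total cost $\Gamma$, the $k$-th smallest of all their entries can be found deterministically in $O(\Gamma)$ time.
\end{lemma}

\begin{proof}
Transpose each matrix so that its dimensions satisfy $a\le b$. Pad it with $+\infty$ to dimensions $t\times4^qt$, where $t=2^p$ satisfies $a\le t<2a$ and $q\ge0$ is as small as possible. Then $q\le1+\log(b/a)$. Break ties by matrix number, then row, then column. All entries are now distinct, and the matrices are still sorted. Let $x^*$ be the entry sought.

At \emph{level} $h\ge0$, a matrix is in one of three states. If $h>p+q$, it is \emph{dormant}. If $q\le h\le p+q$, it is cut into a $g\times g$ grid of equal \emph{pieces}, where $g=2^{p+q-h}$. If $h<q$, each of its rows is cut into pieces of length $4^h$. A piece at level $h$ has $4^h$ entries, and for $h\ge1$ it consists of four pieces of level $h-1$. Its minimum and maximum are corner entries.

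A piece \emph{straddles} $x^*$ if its minimum is at most $x^*$ and its maximum is at least $x^*$. In the grid state, at most one piece on each diagonal straddles $x^*$. In the row state, at most one piece in each row does. Accordingly, let a matrix contribute $4^{p+q-h}$, $2g$, or $t$ in the three respective states, and let $S_h$ be the sum of the contributions at level $h$. Over all levels, one matrix contributes at most $1+4t+qt$, which is $O(\cost(a,b))$ by~\eqref{eq:cost}. Therefore $\sum_hS_h=O(\Gamma)$.

Process the levels from the largest value of $p+q$ down to $0$. There are $O(\Gamma)$ of them, and all their values $S_h$ can be computed in $O(\Gamma)$ time by keeping a running count of dormant entries. We maintain a set of \emph{active} pieces and the rank $k'$ of $x^*$ among the entries of the active pieces and dormant matrices. On entering level $h$, split each active piece in four, and activate each matrix with $p+q=h$ as a single piece.

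Put $\kappa=k'/4^h$, and let $F$ be the unknown number of active pieces lying entirely below $x^*$. Every other entry counted by $k'$ is in a straddling piece or a dormant matrix, so
\[
F<\kappa\le F+S_h.
\]
Hence the $\max\{0,\lceil\kappa-S_h\rceil\}$ active pieces with the smallest maxima lie entirely below $x^*$. Also, at most $F+S_h<\kappa+S_h$ active pieces have a minimum that is at most $x^*$. So every piece outside the $\lfloor\kappa+S_h\rfloor$ with the smallest minima lies entirely above $x^*$. Find these two groups by linear-time selection, discard both, and decrease $k'$ by the number of entries in the first.

At most $2S_h$ pieces survive level $h$, so the total time is $O(\Gamma)$. After level $0$, nothing is dormant and every piece is a single entry. One more linear-time selection finds $x^*$.
\end{proof}

\paragraph{Exploiting a Small Rank.}
An entry far from the first corner of a sorted matrix has many entries below it. When $k$ is small, this lets us discard most of each matrix in advance.

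\begin{lemma}[Rank-Sensitive Selection]\label{lem:rank}
Given $R$ nonempty sorted matrices of dimensions $a_r\times b_r$ and an integer $K\ge2$, the $k$-th smallest entry can be found deterministically in time
\[
O\Bigl(R+\frac kK\log K+\sum_r\cost\bigl(\min\{a_r,K^2\},\min\{b_r,K^2\}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Break ties as above, and let $x^*$ be the entry sought. Divide each matrix into up to three parts: its first $K$ rows, the rest of its first $K$ columns, and the remainder. Cut these parts into grids of \emph{tiles} of dimensions $K\times K^2$, $K^2\times K$, and $K^2\times K^2$, respectively. Tiles at the far edges may be truncated. Tiles in the first two parts are \emph{thin}, and those in the third are \emph{thick}. Number the tiles of a part by grid coordinates $(\alpha,\beta)$ starting at $(0,0)$, and call tile $(0,0)$ the \emph{root} of its part. A tile is \emph{needed} if its minimum is at most $x^*$.

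To each non-root tile we assign a set of entries of its matrix that are smaller than its minimum. Let the tile begin in row $i$ and column $j$.
\begin{itemize}
\item A thin tile in the first part receives the $K^2$ entries of row $i$ just before column $j$. A thin tile in the second part receives the $K^2$ entries of column $j$ just before row $i$. These sets are pairwise disjoint.
\item A thick tile with $\beta\ge1$ receives the entries lying in the $K$ rows just before $i$ and the $K^2$ columns just before $j$. A thick tile with $\beta=0$ receives the entries lying in the $K^2$ rows just before $i$ and the first $K$ columns. These sets are pairwise disjoint too, since those of the former kind avoid the first $K$ columns.
\end{itemize}
It follows that, among non-root tiles, at most $k/K^2$ thin ones and at most $k/K^3$ thick ones are needed.

Keep all root tiles. Of the others, keep the $\lfloor k/K^2\rfloor$ thin tiles with the smallest minima and the $\lfloor k/K^3\rfloor$ thick tiles with the smallest minima, or all of them if there are fewer. This keeps every needed tile, so $x^*$ still has rank $k$ among the kept entries.

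To find these tiles, let the parent of $(\alpha,\beta)$ be $(\alpha,\beta-1)$ if $\beta\ge1$, and $(\alpha-1,0)$ otherwise. Keyed by their minima, the non-root thin tiles form $O(R)$ heap-ordered binary trees. Join them under a binary tree of $O(R)$ artificial nodes whose keys precede all entries, and apply Lemma~\ref{lem:heap}. Do the same for the thick tiles. This takes $O(R+k/K^2)$ time.

By~\eqref{eq:cost}, a thin tile costs at most $K\log(K+K^2)\le3K\log K$, and a thick tile costs at most $2K^2$. The kept non-root tiles therefore cost $O((k/K)\log K)$ in total. Each of the at most three root tiles of matrix $r$ has at most $\min\{a_r,K^2\}$ rows and $\min\{b_r,K^2\}$ columns. Applying Lemma~\ref{lem:select} to the kept tiles gives the stated bound.
\end{proof}

\section{Staircases for Two Polygons}\label{sec:two}

In this section the norm is Euclidean. The vertices of two polygons need not be in convex position together, so Claim~\ref{claim:quad} is unavailable. We replace it with a constant number of cases, in each of which a suitably reversed or negated matrix is peakless.

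\begin{lemma}[Two Polygons]\label{lem:two}
Let $p_1,\dots,p_s$ and $q_1,\dots,q_t$ be convex polygons, and let $N=s+t$. In $O(N)$ time we can construct sorted matrices of total cost $O(N\log N)$ whose entries are the $st$ squared distances $\|q_j-p_i\|^2$, together with known numbers of dummies $-\infty$ and $+\infty$.
\end{lemma}

Using cyclic indices, define
\[
v_{ij}=q_j-p_{-i},\qquad M(i,j)=\|v_{ij}\|^2,\qquad u_i=p_{-i}-p_{-i-1},\qquad w_j=q_{j+1}-q_j.
\]
Increasing $i$ adds $u_i$ to $v_{ij}$, and increasing $j$ adds $w_j$. For a cell $(i,j)\in[s]\times[t]$, write $u=u_i$, $w=w_j$, and $c=v_{ij}+(u+w)/2$. The square at $(i,j)$ satisfies
\begin{equation}\label{eq:diff}
\begin{aligned}
B-A&=2c\cdot u-u\cdot w, &\qquad D-C&=2c\cdot u+u\cdot w,\\
C-A&=2c\cdot w-u\cdot w, &\qquad D-B&=2c\cdot w+u\cdot w.
\end{aligned}
\end{equation}
Call the cell \emph{positive} if $c\cdot u$ and $c\cdot w$ are both positive, and \emph{negative} if both are negative.

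\paragraph{Bands.}
As the indices grow, $u_i$ turns clockwise and $w_j$ turns counterclockwise. Let $\theta(i,j)$ be the counterclockwise angle from $u_i$ to $w_j$, where we take $\theta(1,1)\in[0,2\pi)$ and add the corresponding exterior angle whenever an index increases. Then $\theta$ is increasing in both indices and is less than $6\pi$.

Group the cells into at most twelve \emph{bands} according to the value of $\lfloor2\theta/\pi\rfloor$. Each band is a difference of two staircases. Within a band, either $u\cdot w\ge0$ everywhere or $u\cdot w\le0$ everywhere. The band boundaries can be traced in $O(N)$ time: one step changes $\theta$ by less than $\pi$, in a known direction, so the signs of $u\cdot w$ and $\det(u,w)$ determine the new band number.

\begin{claim}\label{claim:band}
Each band splits into a \emph{lower part} with no positive cell and an \emph{upper part} with no negative cell. Within the band, the lower part is closed under decreasing the indices, and membership in it can be tested in constant time.
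\end{claim}

\begin{proof}
First suppose that the angles of the band lie in $[0,\pi]$ modulo $2\pi$. For a cell of the band, let $V$ be the closed convex wedge swept counterclockwise from $u$ to $w$. Let primes refer to a second cell of the band whose indices are both at least as large. The wedge $V'$ contains all the vectors $u_i$ and $w_j$ with indices between those of the two cells, inclusive, and $c'-c$ is a nonnegative combination of these vectors. Hence
\begin{equation}\label{eq:wedge}
V\subseteq V'\qquad\text{and}\qquad c'-c\in V'.
\end{equation}

If the angles lie in $[0,\pi/2]$, let the lower part consist of the cells with $c\cdot u\le0$ and $c\cdot w\le0$. It contains every negative cell and no positive cell. Suppose the primed cell is in the lower part. For every $x\in V'$ we have $c'\cdot x\le0$. We also have $(c'-c)\cdot x\ge0$, because the angle of $V'$ is at most $\pi/2$. Thus $c\cdot x\le0$. Taking $x=u$ and $x=w$ shows that the unprimed cell is in the lower part.

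If the angles lie in $[\pi/2,\pi]$, let the upper part consist of the cells with $c\in V$. By~\eqref{eq:wedge}, it is closed under increasing the indices. A cell with angle $\pi$ is neither positive nor negative, so assume the angle is less than $\pi$. If $c\in V$, then $c$ is a nonnegative combination of $u$ and $w$, and $c\cdot c\ge0$ shows that the cell is not negative. If the cell is positive, then $c$ makes an acute angle with both $u$ and $w$. Since the angle of $V$ is at least $\pi/2$, this forces $c\in V$.

Finally, suppose that the angles lie in $[\pi,2\pi]$ modulo $2\pi$. Let $V$ be the wedge swept clockwise from $-u$ to $-w$, whose angle is at most $\pi$. Now~\eqref{eq:wedge} holds when the primed cell has the smaller indices. The same two arguments apply, with ``lower'' and ``upper'' exchanged and with ``positive'' and ``negative'' exchanged. This double exchange leaves the claim unchanged.
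\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
There are at most $24$ parts. Each is a difference of two staircases, remains so after reversal, and can be traced in $O(N)$ time. On each part, use the matrix given in the following table.
\begin{center}
\begin{tabular}{lllll}
\hline
Band & Part & Matrix & (S2) fails only if & making the cell\\
\hline
$u\cdot w\le0$ & upper & $M$ & $B<A$ and $C<A$ & negative\\
$u\cdot w\le0$ & lower & $M$ reversed & $B<D$ and $C<D$ & positive\\
$u\cdot w\ge0$ & lower & $-M$ & $B>A$ and $C>A$ & positive\\
$u\cdot w\ge0$ & upper & $-M$ reversed & $B>D$ and $C>D$ & negative\\
\hline
\end{tabular}
\end{center}
Here $A,B,C,D$ are the entries of a square of the original matrix $M$ lying inside the part, and ``the cell'' is the one holding $A$. Since $A+D-B-C=2u\cdot w$, the chosen matrix satisfies the Monge inequality, and hence (S1). The last column follows from~\eqref{eq:diff} and contradicts Claim~\ref{claim:band}, so (S2) holds as well.

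Complete each part to a peakless staircase with dummies, whose number is read off the row lengths, and apply Lemma~\ref{lem:partition}. Where $-M$ was used, negate and reverse the resulting matrices, which turns their dummies into $+\infty$.
\end{proof}

\section{The Optimal Algorithm}\label{sec:main}

\paragraph{Combining the Subroutines.}
The upper bounds now follow directly.

\begin{theorem}\label{thm:main}
For any norm, Problem~\ref{prob} can be solved deterministically in $O(n\log(2+k/n))$ time.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:four} and~\ref{lem:partition} produce $O(n)$ sorted matrices in $O(n)$ time. All their dummies are $-\infty$, so their $k$-th largest entry is the answer. Negate and reverse the matrices, and apply Lemma~\ref{lem:rank} with $K=\max\{2,\lceil k/n\rceil\}$. Then $k/K\le n$. By~\eqref{eq:capped} with $\mu=K^2$, the sum in that lemma is $O(n\log K)$. The total time is therefore $O(n\log K)$.
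\end{proof}

\begin{theorem}\label{thm:layers}
The Euclidean distance of any given rank can be found deterministically
\begin{enumerate}
\item in $O(n\log n)$ time, among the distances from the vertices of one convex polygon to the vertices of another, where $n$ is the total number of vertices;
\item in $O(hn\log n)$ time, among the pairwise distances of $n$ points that have $h$ convex layers, or that are given with any partition into $h$ sets in convex position.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:two}, adjust the rank for the dummies, and apply Lemma~\ref{lem:select}.

For the second, sort the points once. Each convex layer, meaning the set of hull vertices of the points that remain, can then be removed in $O(n)$ time. If a partition is given instead, put each of its sets in counterclockwise order. A set with at most two points is involved in $O(n)$ distances, which we list as $1\times1$ matrices. For each of the other sets, use Lemmas~\ref{lem:four} and~\ref{lem:partition}, and for each pair of them, use Lemma~\ref{lem:two}. Work with squared distances throughout; this keeps the matrices sorted. Each point takes part in at most $h$ of these constructions, so the total cost is $O(hn\log n)$. Adjust the rank for the dummies and apply Lemma~\ref{lem:select} once to the whole collection.
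\end{proof}

\paragraph{A Matching Lower Bound.}
The input to Problem~\ref{prob} is already in cyclic order. However, points near a circle can be moved slightly in the radial direction without changing that order, and these movements can encode an unsorted list.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and let $1\le k\le n^2/10$. Every algebraic computation tree that computes the $k$-th largest Euclidean distance, or its square, from the counterclockwise vertex list of a convex $n$-gon has depth $\Omega(n\log(2+k/n))$.
\end{theorem}

\begin{proof}
Put $m=\lfloor n/2\rfloor$ and $\ell=n-m-1$. Fix angles $\pi/6=\theta_0<\theta_1<\dots<\theta_\ell=\pi/3$. With $a(x)=(-x,x^2)$, define
\[
a_i=a(i\eps)\quad(1\le i\le m),\qquad b_j=\rho_j(\cos\theta_j,\sin\theta_j)\quad(0\le j\le\ell),
\]
where each radius $\rho_j$ ranges over $[1-\eta,1+\eta]$. We choose $\eta>0$ sufficiently small, and then $\eps>0$ sufficiently small.

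When all radii are $1$, the origin and $b_0,\dots,b_\ell$ form a convex polygon that meets the $x$-axis only at the origin. We are replacing the origin by a tiny, nearly horizontal convex chain. So $a_m,\dots,a_1,b_0,\dots,b_\ell$ is a convex polygon in counterclockwise order for every allowed choice of radii. All distances among the $a_i$, and all distances among the $b_j$, are less than $1$.

Let $c_j$ be the number of points $a_i$ at distance more than $1$ from $b_j$. The function $\|b_j-a(x)\|^2$ has derivative $2\rho_j\cos\theta_j>0$ at $x=0$, so it is strictly increasing on $[0,(m+1)\eps]$. For each $c\in\{0,\dots,m\}$, the intermediate value theorem gives an allowed radius with $\|b_j-a((m-c+\frac12)\eps)\|=1$. For this radius, $c_j=c$ and no $a_i$ is at distance exactly $1$ from $b_j$.

Let $W\subseteq[1-\eta,1+\eta]^\ell$ be the set of vectors $(\rho_1,\dots,\rho_\ell)$ such that $c_1+\dots+c_\ell=k-1$ and no distance $\|b_j-a_i\|$ with $j\ge1$ equals $1$. Given a tree of depth $T$ for rank $k$, run it twice, using the two fixed values of $\rho_0$ found above for $c_0=0$ and $c_0=1$.
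\begin{itemize}
\item The first answer is less than $1$ exactly when at most $k-1$ of the distances $\|b_j-a_i\|$ with $j\ge1$ are at least $1$.
\item The second answer is greater than $1$ exactly when at least $k-1$ of these distances are greater than $1$.
\end{itemize}
Both hold exactly when the radii lie in $W$. So membership in $W$ can be decided in depth $2T+O(n)$.

The vector $(c_1,\dots,c_\ell)$ is locally constant on $W$, and every vector in $\{0,\dots,m\}^\ell$ with sum $k-1$ occurs. To count these vectors, put $q=\lfloor(k-1)/\ell\rfloor$. Then $q+1\ge k/n$, and $2q+2\le m$ because $k\le n^2/10$ and $n$ is large. Take a vector with sum $k-1$ whose coordinates are all $q$ or $q+1$. In each of $\lfloor\ell/2\rfloor$ disjoint pairs of coordinates, transfer any amount in $\{0,\dots,q\}$ from the first to the second. This shows that $W$ has at least $(k/n)^{\lfloor\ell/2\rfloor}$ connected components. By Lemma~\ref{lem:benor}, $T=\Omega(n\log(k/n))$ once $k/n$ exceeds a suitable constant.

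For smaller $k$, it suffices to show that $T=\Omega(n)$. Take radii in $W$ with $c_1,\dots,c_\ell\in\{q,q+1\}$, and take $c_0=0$. The answer is less than $1$. Moving any one point $b_j$ with $j\ge1$ so as to increase $c_j$ by one makes the answer greater than $1$. The computation on this input must therefore read a coordinate of every such $b_j$, and so $T\ge\ell/2$.
\end{proof}

\end{document}
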